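\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bff}{\mathbf f}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{A necessary and sufficient condition for the magnetic ground state alternative}
\author{Claude}
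\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a smooth magnetic potential on an arbitrary domain $\Omega\subset\R^d$. We determine when every nonnegative operator $(-i\nabla-A)^2+V$ has either a weighted spectral gap or a nonzero null state. For $d=2$ this happens if and only if the total absolute flux of $A$ is finite. For $d\ge3$ it happens if and only if $A$ is a pure gauge outside a compact set. The same condition characterizes the validity, for all $V$, of a Poincar\'e inequality with a finite rank correction, and of the principle that nonnegativity near infinity implies finite Morse index. The planar result rests on a Harnack inequality for complex-valued ground states, whose constant depends only on the total flux and on local bounds for the field and the potential. When the condition fails, we construct a smooth $V$ for which the operator is nonnegative and has no nonzero null state, although every attractive perturbation produces infinitely many bound states.
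\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.} Primary 35J10; Secondary 35J20, 35B45, 81Q10.\\[1mm]
\noindent{\em Keywords.} Ground state, Hardy inequality, Harnack inequality, magnetic field, quadratic form.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$, $d\ge2$, be a domain, and let $A$ be a smooth real $1$-form on $\Omega$. We write $B=dA$ for the magnetic field and $\nabla_A=\nabla-iA$. By a {\em potential} we mean a function $V\in L^\infty_{loc}(\Omega;\R)$. The operator $L=(-i\nabla-A)^2+V$ has the quadratic form
\begin{equation}\label{form}
\ba_V[u]:=\int_\Omega\left(|\nabla_Au|^2+V|u|^2\right)dx,\qquad u\in C_0^\infty(\Omega).
\end{equation}
Test functions are complex valued, and $\ba_V$ extends to compactly supported $H^1$-functions. Nothing is assumed about $\partial\Omega$, or about the behavior of $A$ and $V$ near $\partial\Omega$ and infinity.

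\begin{definition}
Let $\ba_V\ge0$. The form has a {\em weighted spectral gap} if
\[
\int_\Omega W|u|^2\,dx\le \ba_V[u]\qquad\forall u\in C_0^\infty(\Omega)
\]
for some continuous $W>0$. A {\em null sequence} is a sequence $u_j\in C_0^\infty(\Omega)$ with $\ba_V[u_j]\to0$. A {\em null state} is a limit in $L^2_{loc}(\Omega)$ of a null sequence. The null states form a linear space $\cN_V$.
\end{definition}

A weighted spectral gap forces $\cN_V=\{0\}$. For $A=0$, Pinchover and Tintarev \cite{PT} proved the converse, which is their {\em ground state alternative}. They also showed that a null state is, up to a constant factor, a positive solution, and that a rank one correction restores the gap. Thus a Hardy inequality can be improved unless it has a generalized extremal. Their argument depends on positive solutions and on Harnack's inequality. With a magnetic field both are lost, and so may be the conclusion.

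\begin{example}\label{ex}
Let $\Omega=\R^2\setminus\{0\}$, $t=\log|x|$, $A=t^2d\theta$ and $V=2t/|x|^2$. Then $L$ is a component of the Pauli operator. Put $e_k(t)=\exp(t^3/3-kt)$. For $u=\sum_k\chi_k(t)e_k(t)e^{ik\theta}$ one finds
\[
\ba_V[u]=2\pi\sum_{k\in\Z}\int_\R e_k^2|\chi_k'|^2\,dt .
\]
Since $e_k^{-2}$ is integrable at $+\infty$, every $\chi_k$ tends to zero locally uniformly along a null sequence. Hence $\cN_V=\{0\}$. Now fix a smooth $\chi$ equal to $1$ for $t\le1$ and to $0$ for $t\ge2$. The functions $\chi e_ke^{ik\theta}$ can be cut off near $t=-\infty$ at arbitrarily small cost. As $k\to+\infty$ their energy is $O(e^{-2k})$, while their norm on $\{-1<t<0\}$ stays bounded below. So there is no weighted spectral gap either.
\end{example}

In this paper we find all pairs $(\Omega,A)$ for which the alternative holds. For a closed curve $\gamma$ in $\Omega$ let
\[
\vartheta(\gamma):=\dist\Big(\oint_\gamma A,\;2\pi\Z\Big).
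\]
We say that $A$ is a {\em pure gauge} in an open set if $\vartheta(\gamma)=0$ for all closed curves in that set. It can then be removed there by a gauge transformation.

\begin{definition}
Let $d=2$. The {\em total absolute flux} of $A$ in $\Omega$ is
\[
\Phi:=\sup_D\Phi_D,\qquad \Phi_D:=\frac1{2\pi}\Big(\int_D|B|+\sum_{\gamma\subset\partial D}\vartheta(\gamma)\Big),
\]
where $D\Subset\Omega$ runs over smooth domains and $\gamma$ over the components of $\partial D$.
\end{definition}

By Stokes' theorem and the triangle inequality, $\Phi_D\le\Phi_{D'}$ if $D\Subset D'$. For a finitely connected $\Omega$, finiteness of $\Phi$ just means that $B\in L^1(\Omega)$. In general $\Phi$ also counts the Aharonov--Bohm fluxes through the holes of $\Omega$.

Recall that the {\em Morse index} of $\ba_V$ is the supremum of the dimensions of the subspaces of $C_0^\infty(\Omega)$ on which $\ba_V$ is negative definite.

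\begin{theorem}\label{main}
The following conditions on $(\Omega,A)$ are equivalent.

(i) For every potential $V$ with $\ba_V\ge0$, the form $\ba_V$ has either a weighted spectral gap or a nonzero null state.

(ii) For every potential $V$ with $\ba_V\ge0$, the space $\cN_V$ is finite dimensional, and there is a continuous $W>0$ with the following property. If $\psi_1,\dots,\psi_m\in C_0^\infty(\Omega)$, $m\ge0$, and no nonzero null state is orthogonal to all $\psi_i$, then for some $C>0$
\begin{equation}\label{poinc}
C^{-1}\int_\Omega W|u|^2\,dx\le\ba_V[u]+\sum_{i=1}^m\Big|\int_\Omega u\overline{\psi_i}\,dx\Big|^2\qquad\forall u\in C_0^\infty(\Omega).
\end{equation}

(iii) For every potential $V$ such that $\ba_V\ge0$ on $C_0^\infty(\Omega\setminus K)$ for some compact $K\subset\Omega$, the Morse index of $\ba_V$ is finite.

(iv) Either $d=2$ and $\Phi<\infty$, or $d\ge3$ and $A$ is a pure gauge outside a compact subset of $\Omega$.
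\end{theorem}

In the whole space, (iv) says that $B$ is integrable if $d=2$, and that $B$ has compact support if $d\ge3$. In particular, no rate of decay of the field suffices in $\R^3$.

The main step toward the planar case is a Harnack inequality. A null state may have zeros and need not be unique, and general solutions of $Lu=0$ obey no Harnack inequality even when $A=V=0$. Nevertheless, a null state is controlled everywhere by its size on any disc.

\begin{theorem}\label{harnack}
Let $d=2$, $\Phi\le\Phi_0<\infty$ and $\ba_V\ge0$. Let $\Omega'\Subset\Omega$ be a domain in which $|B|+|V|\le M$, let $G\subset\Omega'$ be a nonempty open set, and let $K\subset\Omega'$ be compact. Then
\begin{equation}\label{har}
\sup_K|\varphi|\le C\|\varphi\|_{L^2(G)}\qquad\forall\varphi\in\cN_V,
\end{equation}
where $C$ depends only on $K$, $G$, $\Omega'$, $M$ and $\Phi_0$.
\end{theorem}

The constant does not depend on $\Omega$, nor on the values of $V$ outside $\Omega'$. The theorem applies in particular to the lowest Dirichlet eigenfunctions of $L$, which are null states for the potential $V-\lambda_1$. The dependence on the flux cannot be removed (Remark~\ref{sharp}).

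When (iv) fails, the alternative fails in a strong sense.

\begin{theorem}\label{counter}
Suppose that (iv) does not hold. Then there is $V\in C^\infty(\Omega;\R)$ such that $\ba_V\ge0$ and $\cN_V=\{0\}$, but for every ball $G\Subset\Omega$ and every $\varepsilon>0$ the form $\ba_V[u]-\varepsilon\int_G|u|^2dx$ has infinite Morse index.
\end{theorem}

So the inequality $\ba_V\ge0$ cannot be improved on any ball, and yet it has no generalized extremal.

The alternative of \cite{PT} has been extended to the $p$-Laplacian \cite{PT2} and to graphs \cite{KPP,Fi}, among other settings. In these settings the passage from $u$ to $|u|$ does not increase the energy. For $A=0$, statement (iii) goes back to Piepenbrink \cite{Pi}; see Devyver \cite{De} for a general version. Magnetic Hardy inequalities are known for particular potentials, such as $V=0$, the Hardy potential, or the spin term of the Pauli operator (see \cite{CK,EP,FK,KR,LW} and the references therein). Abstract theories of virtual levels, which do not use positivity, are due to Weidl \cite{We} and to Boussaid and Comech \cite{BC}. To our knowledge, neither the characterization in Theorem~\ref{main} nor inequality \eqref{har} was previously known.

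Our substitute for $u\mapsto|u|$ is to keep $|u|$ and to minimize the energy over all phases. In Section~3 we add to the energy a term carried by a circle, and show that the optimal gauge invariant phase varies along this circle by at most $2\pi\Phi$, whatever $|u|$ is. The proof combines the stream function duality familiar from Ginzburg--Landau theory \cite{BBH} with the trace argument behind Foster's theorem on electrical networks \cite{Fo}. In Section~4 we deduce a Riccati inequality for Almgren's frequency function (see \cite{GL}), which gives Theorem~\ref{harnack}. Section~5 proves the sufficiency of (iv), and Section~6 its necessity.

\section{Preliminary results}
We write $\langle u,f\rangle=\int u\bar f\,dx$. If $\chi_1,\chi_2$ are smooth and real and $\chi_1^2+\chi_2^2=1$, then
\begin{equation}\label{ims}
\ba_V[\chi_1u]+\ba_V[\chi_2u]=\ba_V[u]+\int_\Omega(|\nabla\chi_1|^2+|\nabla\chi_2|^2)|u|^2\,dx .
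\end{equation}
Weak solutions of $Lu=0$ belong to $W^{2,p}_{loc}$ for all $p<\infty$, hence to $C^1$, and they locally satisfy $|\Delta u|\le C(|\nabla u|+|u|)$. By unique continuation \cite[Section 17.2]{Ho}, a solution in a domain that vanishes on a nonempty open set vanishes identically.

\begin{lemma}\label{cacc}
Let $\ba_V\ge0$. For every open $K\Subset\Omega$ there are $K'\Subset\Omega$ and $C$ such that
\[
\|u\|_{H^1(K)}^2\le C\big(\ba_V[u]+\|u\|^2_{L^2(K')}\big)\qquad\forall u\in C_0^\infty(\Omega).
\]
A null sequence that converges in $L^2_{loc}$ converges in $H^1_{loc}$, and every null state solves $L\varphi=0$.
\end{lemma}
\begin{proof}
In \eqref{ims} take $\chi_1\in C_0^\infty(\Omega)$ equal to $1$ on $K$, and drop the term $\ba_V[\chi_2u]\ge0$. This gives the estimate. Since $\ba_V^{1/2}$ is a seminorm, the second claim follows by applying the estimate to $u_i-u_j$. The last claim follows from $|\ba_V(u_j,\psi)|^2\le\ba_V[u_j]\,\ba_V[\psi]$.
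\end{proof}

\begin{lemma}\label{penal}
Let $X$ be a bounded Lipschitz domain, and let $H$ be $H^1(X)$ or $H_0^1(X)$. Let $\bb$ and $\bp\ge0$ be bounded Hermitian forms on $H$ with
\[
(\bb+\bp)[v]\ge c\|v\|_{H^1}^2-C\|v\|^2_{L^2},\qquad c>0.
\]
If $\bb$ is positive definite on the kernel of $\bp$, then $\bb+t\bp$ is coercive on $H$ for all large $t$.
\end{lemma}
\begin{proof}
Otherwise there are unit vectors $v_j\rightharpoonup v$ and $t_j\to\infty$ with $\limsup(\bb+t_j\bp)[v_j]\le0$. The assumed inequality and Rellich's theorem give $v\ne0$. Weak lower semicontinuity of $\bp$ and of $\bb+\bp$ gives $\bp[v]=0$ and $\bb[v]\le0$, a contradiction.
\end{proof}

Let $\T=\R/2\pi\Z$. For functions on $\T$ we denote by $\|\cdot\|$ the norm of $L^2(\T,d\theta)$, and by $\Lambda$ the operator $e^{il\theta}\mapsto|l|e^{il\theta}$. Thus $\langle\Lambda g,g\rangle$ is the Dirichlet integral of the harmonic extension of $g$ to a disc of any radius. For a continuous $g:\T\to\C$ put
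\[
\nu(g):=\sup\sum_{j=1}^n\angle\big(g(\theta_{j-1}),g(\theta_j)\big).
\]
Here angles take values in $[0,\pi]$, and the supremum is over all points $\theta_0<\dots<\theta_n\le\theta_0+2\pi$ at which $g\ne0$. The functional $\nu$ is lower semicontinuous under uniform convergence. If $g=\rho e^{i\omega}$ with $\rho\ge0$ and $\omega$ locally absolutely continuous on $\R$, then $\nu(g)\le\int_0^{2\pi}|\omega'|$ whenever $\omega'$ is periodic.

The next lemma says that a function whose phase turns little cannot be concentrated near one high frequency.

\begin{lemma}\label{uncert}
Let $k\ge0$ be an integer and $0\le\tau<k+1$. There is $c=c(k,\tau)\in(0,1]$ such that
\[
\|(\Lambda-N)g\|\ge cN\|g\|
\]
for all $N\ge k+\frac12$ and all $g\in H^1(\T)$ with $\nu(g)\le2\pi\tau$.
\end{lemma}
\begin{proof}
Let first $N\ge2(k+1)$, and put $n=4(k+1)$. Fix $\theta$ and let $g_j=g(\theta+j\pi/N)$, $0\le j\le n$. Since $n\pi/N\le2\pi$ and $\nu(g)<n\pi/2$, there is $j<n$ with $\operatorname{Re}(g_j\overline{g_{j+1}})\ge0$. For this $j$ we have $|g_j|\le|g_j+g_{j+1}|$. Using $|g_i|\le|g_{i+1}|+|g_i+g_{i+1}|$ for $i<j$, we obtain $|g_0|\le\sum_{i<n}|g_i+g_{i+1}|$. Consequently
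\[
\|g\|\le n\,\|g+g(\cdot+\pi/N)\|\le\frac{n\pi}N\|(\Lambda-N)g\|,
\]
because $|1+e^{i\pi l/N}|\le\pi\big||l|-N\big|/N$.

Suppose that the claim fails in the remaining bounded range of $N$. Then there are admissible unit vectors $g^{(j)}$ and $N_j\to N\ge k+\frac12$ with $(\Lambda-N_j)g^{(j)}\to0$. This sequence is bounded in $H^1(\T)$, so a subsequence converges uniformly to some $g\ne0$ with $\Lambda g=Ng$ and $\nu(g)\le2\pi\tau$. Hence $N$ is an integer, $N\ge k+1$, and $g(\theta+\pi/N)=-g(\theta)$. This gives $\nu(g)\ge2\pi N>2\pi\tau$, a contradiction.
\end{proof}

\section{Optimal phases and electrical networks}
In this section $d=2$. Let $D$ be a bounded smooth domain, one of whose boundary curves is a circle $\Gamma$. We give all boundary curves the boundary orientation, and let $\theta$ be a positively oriented angular variable on $\Gamma$. The restriction to $\Gamma$ of a $1$-form $\alpha$ is written $\alpha_\Gamma\,d\theta$. Given strictly positive $p\in C^\infty(\overline D)$ and $q\in C^\infty(\Gamma)$, set
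\[
\|\alpha\|_*^2:=\int_Dp|\alpha|^2\,dx+\int_\Gamma q\,\alpha_\Gamma^2\,d\theta .
\]
The point of the following estimate is that it involves neither $p$, nor $q$, nor the number of holes of $D$.

\begin{proposition}\label{phase}
Let $\alpha^0$ be a smooth real $1$-form on $\overline D$. There is $w\in H^1(D)$, with $|w|=1$ and $w|_\Gamma\in H^1(\Gamma)$, such that $\alpha=\alpha^0-i\bar w\,dw$ satisfies $\|\alpha\|_*\le\|\alpha^0\|_*$ and
\begin{equation}\label{var}
\int_\Gamma|\alpha_\Gamma|\,d\theta\le\int_D|d\alpha^0|+\sum_{\gamma\subset\partial D,\ \gamma\ne\Gamma}\dist\Big(\oint_\gamma\alpha^0,\,2\pi\Z\Big).
\end{equation}
\end{proposition}
\begin{proof}
In this proof all linear spaces are real, and $\gamma$ denotes a boundary curve other than $\Gamma$.

{\em Step 1: the minimizer.} Consider the Hilbert space of all pairs $\eta=(\eta,\eta_\Gamma)\in L^2(D;\R^2)\oplus L^2(\Gamma)$ with the norm $\|\cdot\|_*$. By the Poincar\'e inequality,
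\[
\cY:=\{(d\omega,\partial_\theta\omega):\ \omega\in H^1(D),\ \omega|_\Gamma\in H^1(\Gamma)\}
\]
is a closed subspace. Let $\eta^\perp$ be the projection of $\eta$ onto $\cY^\perp$. For a smooth closed form $\xi$ we have $\xi^\perp=0$ if and only if all periods of $\xi$ vanish. So the vectors $\xi^\perp$, where $\xi$ is closed with integer periods, form a lattice in a finite dimensional space. Choose such a form $\xi^0$ minimizing $\|(\alpha^0+2\pi\xi^0)^\perp\|_*$, and write
\[
\alpha:=(\alpha^0+2\pi\xi^0)^\perp=\alpha^0+2\pi\xi^0+d\omega,\qquad w:=\exp\Big(i\omega+2\pi i\int\xi^0\Big).
\]
Then $\|\alpha\|_*\le\|\alpha^0\|_*$. Comparison with $\alpha\pm2\pi\xi^\perp$ gives
\begin{equation}\label{slip}
|\langle\alpha,\xi\rangle_*|\le\pi\|\xi^\perp\|_*^2
\end{equation}
for every smooth closed $\xi$ with integer periods.

{\em Step 2: stream functions.} Let $\eta\in\cY^\perp$, and let $\star$ be the Hodge star. Testing against functions that are locally constant near $\partial D$, we see that $p\star\eta$ is closed and has no periods. Hence $p\star\eta=ds^\eta$ with $s^\eta\in H^1(D)$. For every $\chi\in C^\infty(\overline D)$, Stokes' theorem gives
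\begin{equation}\label{stokes}
0=\langle\eta,d\chi\rangle_*=-\int_{\partial D}s^\eta\,d\chi+\int_\Gamma q\,\eta_\Gamma\,d\chi .
\end{equation}
So there are constants $S^\eta_\gamma$ and $S^\eta_\Gamma$ such that
\[
s^\eta=S^\eta_\gamma\ \text{ on }\gamma,\qquad s^\eta-q\,\eta_\Gamma=S^\eta_\Gamma\ \text{ on }\Gamma.
\]
Join $\gamma$ to $\Gamma$ by a thin strip in $D$. Let $\xi_\gamma$ vanish outside the strip, and inside it let $\xi_\gamma$ be the differential of a smooth function equal to $0$ near one long side and to $1$ near the other. This form is closed and has integer periods. The computation \eqref{stokes}, carried out in the strip, shows for the appropriate order of the sides that
\begin{equation}\label{pair}
\langle\eta,\xi_\gamma\rangle_*=S^\eta_\gamma-S^\eta_\Gamma\qquad\forall\eta\in\cY^\perp .
\end{equation}

{\em Step 3: the network.} Split $\Gamma$ into $\Gamma^+=\{\alpha_\Gamma\ge0\}$ and $\Gamma^-=\{\alpha_\Gamma<0\}$, and disregard either set if it has measure zero. Call the curves $\gamma$ and the sets $\Gamma^\pm$ {\em nodes}. Consider all collections $F=(f,(F_x))$, where $f\in H^1(D)$, $F_x$ is a real number for each node $x$, and $f=F_\gamma$ on each $\gamma$. Define
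\[
\cE[F]:=\int_D\frac{|\nabla f|^2}p\,dx+\sum_\pm\int_{\Gamma^\pm}\frac{(f-F_{\Gamma^\pm})^2}q\,d\theta .
\]
Each $\eta\in\cY^\perp$ defines a collection $S^\eta=(s^\eta,(S^\eta_x))$, where $S^\eta_{\Gamma^\pm}:=S^\eta_\Gamma$, and $\cE[S^\eta]=\|\eta\|_*^2$. Write $S=S^\alpha$, and put
\[
\mu_\gamma:=\oint_\gamma(\alpha^0+2\pi\xi^0),\qquad\mu_{\Gamma^\pm}:=\int_{\Gamma^\pm}\alpha_\Gamma\,d\theta .
\]
For every $F$ we have
\begin{equation}\label{kirch}
\begin{split}
\cE(S,F)&=-\int_Ddf\wedge\alpha+\sum_\pm\int_{\Gamma^\pm}(f-F_{\Gamma^\pm})\,\alpha_\Gamma\,d\theta\\
&=\int_Df\,d\alpha^0-\sum_x\mu_xF_x .
\end{split}
\end{equation}
This is Stokes' theorem if $f$ is smooth and constant near each $\gamma$, and the general case follows by density.

Let $Z=\{\gamma:|\mu_\gamma|>\pi\}$, and let $T$ consist of $Z$ and the nodes $\Gamma^\pm$. For $x\in T$ let $H^x$ minimize $\cE$ under the conditions $H^x_y=\delta_{xy}$, $y\in T$. The minimizer exists and is unique by the Poincar\'e inequality. Taking absolute values does not increase $\cE$, so all components of $H^x$ are nonnegative. Moreover $\sum_{x\in T}H^x=1$. For $x\ne y$,
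\[
\cE[H^x+H^y]\le\cE\big[|H^x-H^y|\big]\le\cE[H^x-H^y],
\]
and therefore $c_{xy}:=-\cE(H^x,H^y)\ge0$. Put $c_{xx}=0$. For any $F$, the difference $F-\sum_{y\in T}F_yH^y$ is $\cE$-orthogonal to all $H^x$. Hence
\begin{equation}\label{net}
\cE(F,H^x)=\sum_{y\in T}c_{xy}(F_x-F_y),\qquad\sum_{x,y\in T}c_{xy}(F_x-F_y)^2\le2\,\cE[F].
\end{equation}
Take $F=H^x$ in \eqref{kirch}, solve for $\mu_x$, and sum the absolute values over $x\in T$. As the $H^x$ form a partition of unity, this yields
\begin{equation}\label{sum}
\int_\Gamma|\alpha_\Gamma|\,d\theta+\sum_{\gamma\in Z}|\mu_\gamma|\le\int_D|d\alpha^0|+\sum_{\gamma\notin Z}|\mu_\gamma|+\sum_{x,y\in T}c_{xy}|S_x-S_y| .
\end{equation}

{\em Step 4: the trace estimate.} Let $\eta_1,\dots,\eta_n$ be an orthonormal basis of the span of $\{\xi_\gamma^\perp:\gamma\in Z\}$, so that $n\le\#Z$. Put $\xi_{\Gamma^\pm}=0$. By \eqref{slip} and \eqref{pair}, for $x,y\in T$,
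\[
|S_x-S_y|\le\pi\|(\xi_x-\xi_y)^\perp\|_*^2=\pi\sum_{i=1}^n(S^{\eta_i}_x-S^{\eta_i}_y)^2 .
\]
By \eqref{net}, the last sum in \eqref{sum} is thus at most $2\pi\sum_i\cE[S^{\eta_i}]=2\pi n$. Therefore
\[
\int_\Gamma|\alpha_\Gamma|\,d\theta\le\int_D|d\alpha^0|+\sum_{\gamma\notin Z}|\mu_\gamma|+\sum_{\gamma\in Z}(2\pi-|\mu_\gamma|).
\]
By the definition of $Z$, each summand on the right is at most $\dist(\mu_\gamma,2\pi\Z)$. This proves \eqref{var}.
\end{proof}

We apply the proposition to a null sequence. For a disc $P\Subset\Omega$ with boundary $\Gamma$, we identify functions on $\Gamma$ with functions on $\T$ and write $\partial_A=\partial_\theta-iA_\Gamma$. We denote by $\ba^{in}$ and $\ba^{out}$ the parts of the integral \eqref{form} over $P$ and over $\Omega\setminus P$.

\begin{lemma}\label{replace}
Let $\Phi<\infty$, $\ba_V\ge0$, $\varphi\in\cN_V$, $g=\varphi|_\Gamma$ and $\kappa>0$. There is $h\in H^1(\T)$ such that
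\begin{equation}\label{turn}
|h|=|g|,\qquad\nu(h)\le2\pi\Phi+\int_\Gamma|A_\Gamma|\,d\theta,
\end{equation}
and such that the harmonic extension $v$ of $h$ to $P$ satisfies
\begin{equation}\label{comp}
\kappa\|\partial_Ah\|^2-\ba^{in}[v]\le\kappa\|\partial_Ag\|^2-\ba^{in}[\varphi].
\end{equation}
\end{lemma}
\begin{proof}
Let $u_j\to\varphi$ be a null sequence. We may assume that $u_j\to\varphi$ in $C^1(\overline P)$. Indeed, let $\chi$ be a cutoff function equal to $1$ near $\overline P$, and let smooth functions $\varphi_j$ tend to $\varphi$ in $C^1$ on $\supp\chi$. By Lemma~\ref{cacc}, $u_j+\chi(\varphi_j-u_j)$ is again a null sequence. In particular, $\ba^{out}[u_j]\to-\ba^{in}[\varphi]$.

Fix $j$, a smooth domain $D'\Subset\Omega$ containing $\overline P\cup\supp u_j$, and $\delta>0$. By Sard's theorem there is a constant $z$, $0<|z|<\delta$, such that $u=u_j+z$ has finitely many zeros in $\overline{D'}$, none of them on $\Gamma$. Let $\rho=|u|$. Remove from $D'\setminus\overline P$ small disjoint closed discs about the zeros, on which $\rho<\delta$, and call the remaining domain $D$. On $\overline D$ the form $\alpha^0=d\arg u-A$ is smooth, $d\alpha^0=-B$, and
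\[
|\nabla_Au|^2=|\nabla\rho|^2+\rho^2|\alpha^0|^2 .
\]
Apply Proposition~\ref{phase} with $p=\rho^2$ and $q=\kappa\rho^2$. The right hand side of \eqref{var} is at most $2\pi\Phi_D\le2\pi\Phi$. Set
\[
\tilde u_j:=(\rho-\delta)_+\,w\,u/\rho\quad\text{in }D .
\]
This function vanishes near $\partial D\setminus\Gamma$, and we extend it by zero to $\Omega\setminus\overline P$. Along $\Gamma$ the phase of $wu$ has derivative $\alpha_\Gamma+A_\Gamma$, so the trace $h_j$ of $\tilde u_j$ satisfies the bound for $\nu$ in \eqref{turn}.

We have $|\nabla_A\tilde u_j|^2\le|\nabla\rho|^2+\rho^2|\alpha|^2$, the analogous inequality on $\Gamma$, and $\big||\tilde u_j|-|u_j|\big|\le2\delta$. Since $\|\alpha\|_*\le\|\alpha^0\|_*$, a sufficiently small $\delta<1/j$ gives
\[
\ba^{out}[\tilde u_j]+\kappa\|\partial_Ah_j\|^2\le\ba^{out}[u_j]+\kappa\|\partial_A(u_j|_\Gamma)\|^2+1/j .
\]
Extend $\tilde u_j$ into $P$ by the harmonic extension $v_j$ of $h_j$. Nonnegativity of $\ba_V$ gives $\ba^{out}[\tilde u_j]\ge-\ba^{in}[v_j]$. Hence
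\[
\limsup_{j\to\infty}\big(\kappa\|\partial_Ah_j\|^2-\ba^{in}[v_j]\big)\le\kappa\|\partial_Ag\|^2-\ba^{in}[\varphi].
\]
As $|h_j|\to|g|$ uniformly and $|\ba^{in}[v_j]|\le C\|h_j\|\,\|h_j\|_{H^1}$, the sequence $h_j$ is bounded in $H^1(\T)$. A subsequence converges weakly in $H^1$, uniformly, and strongly in $H^{1/2}$. Its limit $h$ satisfies \eqref{turn} and \eqref{comp}.
\end{proof}

\section{Harnack inequality for null states}
We keep $d=2$, and write $P_r$ for the disc of radius $r$ about a fixed point, which we take as the origin. For a null state $\varphi$ put
\[
g_r(\theta)=\varphi(re^{i\theta}),\qquad I(r)=\|g_r\|^2,\qquad E(r)=\int_{P_r}|\nabla\varphi|^2dx,\qquad N(r)=\frac{E(r)}{I(r)} .
\]
Suppose that $P_{2R}\Subset\Omega$ and $|B|+|V|\le M$ in $P_{2R}$. After a smooth gauge transformation, $A$ coincides in $P_R$ with the rotated gradient of the Newtonian potential of $B1_{P_{2R}}$. Then $\operatorname{div}A=0$ and $|A|\le CMR$ in $P_R$. We work in this gauge.

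\begin{proposition}\label{freq}
Let $\ba_V\ge0$, $\Phi\le\Phi_0<\infty$ and $k=\lfloor\Phi_0\rfloor$. There is $r_0>0$, depending only on $R$, $M$ and $\Phi_0$, such that every nonzero null state satisfies $I(r)>0$ and
\[
N(r)<k+\tfrac12\qquad\text{for }0<r\le r_0 .
\]
\end{proposition}
\begin{proof}
All constants below, and the meaning of ``small $r$'', depend only on $R$, $M$ and $\Phi_0$. For $v\in H^1(P_r)$ with trace $h$ we have $\int_{P_r}|v|^2\le Cr^2(\int_{P_r}|\nabla v|^2+\|h\|^2)$. Hence, with $P=P_r$,
\begin{equation}\label{err}
\Big|\ba^{in}[v]-\int_{P_r}|\nabla v|^2dx\Big|\le Cr\Big(\int_{P_r}|\nabla v|^2dx+\|h\|^2\Big).
\end{equation}
If $I(r)=0$, then $\ba^{in}[\varphi]=0$. For small $r$ this forces $\varphi=0$ in $P_r$, contrary to unique continuation. So $I(r)>0$.

We have $|\Delta\varphi|\le C(|\nabla\varphi|+|\varphi|)$ in $P_R$. Green's formula and the Rellich--Pohozaev identity give
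\begin{gather}
rI'=2E+2\operatorname{Re}\int_{P_r}\bar\varphi\,\Delta\varphi\,dx=2E+O(r)(E+I),\label{Iprime}\\
\|r\partial_rg_r\|^2-\|\partial_\theta g_r\|^2=2\operatorname{Re}\int_{P_r}(x\cdot\nabla\bar\varphi)\Delta\varphi\,dx=O(r)(E+I).\notag
\end{gather}
Since $rE'=\|r\partial_rg_r\|^2+\|\partial_\theta g_r\|^2$, it follows that
\begin{equation}\label{Nprime}
rN'=2\Big(\frac{\|\partial_\theta g_r\|^2}{I}-N^2\Big)+O(r)(1+N)^2 .
\end{equation}

Let $\tau=(\Phi_0+k+1)/2$, and take $c=c(k,\tau)$ from Lemma~\ref{uncert}. We claim that there is $r_1>0$ such that
\begin{equation}\label{ricc}
r\le r_1,\quad N(r)\ge k+\tfrac12\qquad\Longrightarrow\qquad rN'(r)\ge c^2N(r)^2 .
\end{equation}
Fix a small $r$ with $N=N(r)\ge k+\frac12$. Normalize $I(r)=1$, and write $g=g_r$ and $g'=\partial_\theta g$. In view of \eqref{Nprime}, it suffices to show that
\begin{equation}\label{goal}
\|g'\|^2-N^2\ge(c^2-Cr)N^2 .
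\end{equation}
This is obvious if $\|g'\|^2\ge2N^2$, so assume the contrary. Apply Lemma~\ref{replace} with $\kappa=1/(2N)$. As $A_\Gamma=O(r)$, we obtain $h$ with $\|h\|=1$ and $\nu(h)\le2\pi\tau$. Multiply \eqref{comp} by $2N$, and use \eqref{err}, $N\ge\frac12$ and $\langle\Lambda h,h\rangle\le\|h'\|$. The result is
\[
\|h'\|^2-2N\langle\Lambda h,h\rangle\le\|g'\|^2-2N^2+Cr\big(N^2+\|h'\|^2\big).
\]
For small $r$ this first gives $\|h'\|\le CN$. Adding $N^2$ to both sides, we then get
\[
\|(\Lambda-N)h\|^2\le\|g'\|^2-N^2+CrN^2 .
\]
By Lemma~\ref{uncert} the left hand side is at least $c^2N^2$. This proves \eqref{goal}, and hence \eqref{ricc}.

Suppose now that $N(r)\ge k+\frac12$ for some $r<r_1$. By \eqref{ricc} this inequality persists on $[r,r_1]$, and integration gives
\[
0<\frac1{N(r_1)}\le\frac1{N(r)}-c^2\log\frac{r_1}r\le2-c^2\log\frac{r_1}r .
\]
Thus $r>r_0:=r_1e^{-2/c^2}$.
\end{proof}

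\begin{proof}[{\bf Proof of Theorem~\ref{harnack}}]
Let $\varphi\ne0$. By \eqref{Iprime} and Proposition~\ref{freq}, $rI'/I\le2k+1+Cr$ for $r\le r_0$. Therefore
\begin{equation}\label{growth}
I(r')\le C(r'/r)^{2k+1}I(r),\qquad 0<r\le r'\le r_0 .
\end{equation}
Integration yields the gauge invariant estimate
\begin{equation}\label{doub}
\|\varphi\|_{L^2(P_{2r})}\le C\|\varphi\|_{L^2(P_r)},\qquad 2r\le r_0 .
\end{equation}
Choose a compact connected set in $\Omega'$ that contains a neighborhood of $K$ and a point $x_0\in G$. Inequality \eqref{doub} holds uniformly for all centers in this set. Take $r$ so small that the disc of radius $r$ about $x_0$ lies in $G$. Applying \eqref{doub} along chains of discs whose consecutive centers are at most $r$ apart, we bound the $L^2$-norm of $\varphi$ near $K$ by $C\|\varphi\|_{L^2(G)}$. Interior elliptic estimates, in the local gauges chosen above, give \eqref{har}.
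\end{proof}

\begin{remark}\label{sharp}
Take $k=\lfloor\Phi\rfloor$. By \eqref{growth}, a nonzero null state is not $O(|x-x_0|^{k+1})$ at any point $x_0$. Also $\dim\cN_V\le2k+1$. Indeed, otherwise some nonzero null state would have no Fourier modes $|l|\le k$ on $\partial P_{r_0}$, and then $N(r_0)\ge k+1$. For earlier results on the multiplicity of magnetic ground states see \cite{CT,Er,HHOO}; bounds in terms of $\int|B|$ go back to Erd\H os \cite{Er}.

On $\R^2=\C$, let $A=k|z|^2(1+|z|^2)^{-1}d\theta$ and $V=-B$, so that $\Phi=k$ and $\ba_V\ge0$. The Aharonov--Casher solutions \cite{AC} $z^j(1+|z|^2)^{-k/2}$, $0\le j\le k$, are bounded, and logarithmic cutoffs show that they are null states. So the order of vanishing $k$ is attained, and the constant in \eqref{har} must in general grow at least exponentially with $\Phi_0$.
\end{remark}

\section{Poincar\'e inequality and the Morse index}
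\begin{lemma}\label{bump}
Suppose that $A$ is a pure gauge in $\Omega$, or that $d=2$ and $\Phi<\infty$. If $\ba_V\ge0$ and $G\Subset\Omega$ is a ball, then $\ba_{V+1_G}$ has a weighted spectral gap.
\end{lemma}
\begin{proof}
In the first case we may take $A=0$, and the statement is contained in \cite[Corollary 2.3]{PT}. Consider the second case, and put $\bb=\ba_{V+1_G}$. A null state of $\bb$ vanishes on $G$, so it is zero by unique continuation.

It is enough to prove that for every smooth domain $K\Subset\Omega$ there is $C_K$ with $\int_K|u|^2dx\le C_K\bb[u]$. A weighted sum of these inequalities over an exhaustion then gives the gap. Suppose that there is no such constant for some $K$, and let $\Omega_n\Supset K$ be an exhaustion of $\Omega$ by smooth relatively compact domains.

An element $u\in H_0^1(\Omega_n)$ with $\bb[u]=0$ is a null state of $\bb$. So $\bb$ is positive definite on $H_0^1(\Omega_n)$, and coercive by Lemma~\ref{penal} with $\bp=0$. Hence
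\[
\lambda_n=\min\Big\{\bb[u]:\ u\in H^1_0(\Omega_n),\ \int_K|u|^2dx=1\Big\}
\]
is attained at some $\varphi_n$, and $\lambda_n\downarrow0$.

The function $\varphi_n$ is a null state in $\Omega_n$ for the potential $V+1_G-\lambda_n1_K$. These potentials are locally bounded uniformly in $n$, and the total absolute flux in $\Omega_n$ is at most $\Phi$. By Theorem~\ref{harnack}, $\varphi_n$ is bounded in $L^2_{loc}(\Omega)$. By Lemma~\ref{cacc} it is bounded in $H^1_{loc}(\Omega)$. A subsequence converges in $L^2_{loc}(\Omega)$ to a null state of $\bb$ of norm one in $L^2(K)$, which is impossible.
\end{proof}

The conclusion of the next lemma is akin to Carron's nonparabolicity at infinity \cite{Ca}.

\begin{lemma}\label{infty}
Assume (iv), and let $\ba_V\ge0$ on $C_0^\infty(\Omega\setminus K_0)$ for a compact set $K_0\subset\Omega$. Then there are a smooth domain $K\Subset\Omega$, a constant $C_0>0$ and a continuous $W>0$ such that
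\begin{equation}\label{gapinf}
\int_\Omega W|u|^2dx\le\ba_V[u]+C_0\int_K|u|^2dx\qquad\forall u\in C_0^\infty(\Omega).
\end{equation}
\end{lemma}
\begin{proof}
Enlarge $K_0$ to the closure of a smooth relatively compact domain, outside which $A$ is a pure gauge if $d\ge3$. Then $\Omega\setminus K_0$ has finitely many components $O_i$, and Lemma~\ref{bump} applies in each of them, with any ball $G_i\Subset O_i$. This gives a continuous weight $W_0>0$ on $\Omega\setminus K_0$. In \eqref{ims} take $\chi_1\in C_0^\infty(\Omega)$ equal to $1$ near $K_0$ and on all $G_i$, and let $K\supset\supp\chi_1$. Then
\[
\ba_V[u]\ge\int_\Omega W_0\chi_2^2|u|^2dx-C\int_K|u|^2dx .
\]
So \eqref{gapinf} holds with $W=\chi_1^2+W_0\chi_2^2$ and $C_0=C+1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Assume (iv), and let $V$ be as in (iii). Denote the right hand side of \eqref{gapinf} by $\bb[u]$. Lemma~\ref{cacc}, applied to $\bb$, gives
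\begin{equation}\label{loc}
\|u\|_{H^1(K')}^2\le C_{K'}\,\bb[u]\qquad\text{for every open }K'\Subset\Omega .
\end{equation}
So the form $C_0\int_K|u|^2dx$ is compact with respect to the norm $\bb^{1/2}$. It has finitely many eigenvalues greater than $1$, which proves (iii).

Suppose in addition that $\ba_V\ge0$. Passing to the limit in \eqref{loc}, we get $\|\varphi\|_{H^1(K')}\le C\|\varphi\|_{L^2(K)}$ for all $\varphi\in\cN_V$. By Rellich's theorem, $\dim\cN_V<\infty$.

For \eqref{poinc} we use the compactness argument of \cite{PT}. By \eqref{gapinf} it suffices to bound $\int_K|u|^2dx$ by a multiple of the right hand side of \eqref{poinc}. If this were impossible, there would be a null sequence with $\|u_j\|_{L^2(K)}=1$ and $\langle u_j,\psi_i\rangle\to0$ for all $i$. By \eqref{loc}, a subsequence would converge to a nonzero null state orthogonal to all $\psi_i$. Thus (iv) implies (ii).

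Taking $m=0$ shows that (ii) implies (i). Finally, by Theorem~\ref{counter}, proved in the next section, both (i) and (iii) fail when (iv) fails.
\end{proof}

\section{Finding a potential with neither a gap nor a null state}
Throughout this section we assume that (iv) fails. We construct $V$ on larger and larger domains. Each step uses the flux in a remote region to create a function of very small energy that is almost orthogonal to finitely many given test functions. The tool is a system of thin tubes that imitates a magnetic operator on a graph. Imitating graphs in this way is a familiar device; compare \cite{CS,CT}.

The {\em holonomy} of a path $\gamma$ is $\exp(i\int_\gamma A)$. The failure of (iv) enters only through the following lemma.

\begin{lemma}\label{arcs}
Let $X\Subset\Omega$ be a smooth domain and $m\ge2$. There are $m$ distinct points of $\partial X$ such that all sufficiently small balls $S_1,\dots,S_m$ centered at them have the following property.

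For each $l<m$ there are points $x_l\in\partial S_l\setminus\overline X$ and $y_l\in\partial S_{l+1}\setminus\overline X$, and a finite set $\cU_l$ of unimodular numbers whose convex hull contains $0$. There are pairwise disjoint smooth simple arcs $\gamma_{l,U}\subset\Omega$ from $\partial S_l$ to $\partial S_{l+1}$, where $l<m$ and $U\in\cU_l$, whose endpoints and holonomies are as close as we please to $x_l$, $y_l$ and $U$. These arcs meet the closure of $X':=X\cup\bigcup_lS_l$ only at their endpoints, and do so orthogonally.
\end{lemma}
\begin{proof}
Note first that if $\sigma_0,\dots,\sigma_J$ is a monotone sequence with steps at most $\pi$ and $|\sigma_J-\sigma_0|\ge\pi$, then the points $e^{i\sigma_j}$ lie in no open half-circle. So their convex hull contains $0$.

Let $d\ge3$. Some component $O$ of $\Omega\setminus\overline X$ contains a loop with holonomy $e^{i\sigma}$, $0<\sigma\le\pi$. Take the centers on $\partial O\cap\partial X$. For small balls, $O\setminus\overline{X'}$ is connected and contains the loop. Join $x_l$ to $y_l$ in this set by a path through a point of the loop, and insert $j$ turns around the loop, for $0\le j\le J$, where $J\sigma\ge\pi$. Let $\cU_l$ be the set of holonomies of these paths. Since $d\ge3$, arbitrarily small perturbations make all the paths smooth, simple and disjoint.

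Let $d=2$. Take $D\Supset X$ with $\Phi_D$ very large. The number of components of $D\setminus\overline X$ does not depend on $D$. So for one of them, $Y$, adjacent to a boundary curve $\Gamma$ of $X$, the quantity $\int_Y|B|+\sum_{\gamma\subset\partial Y}\vartheta(\gamma)$ is as large as we wish.

We select a finite family of disjoint {\em cells} of two kinds. The first kind are closed discs in $Y$, on each of which $B$ has one sign and flux at most $\pi$ in modulus, and which together carry at least half of $\int_Y|B|$. The second kind are the bounded components of $\R^2\setminus Y$ that do not contain $X$. To each cell assign an angle in $[-\pi,\pi]$ congruent modulo $2\pi$ to the circulation of $A$ around it. The sum of the moduli of these angles is as large as we wish. Hence we can choose $m-1$ disjoint groups of cells, all with angles of one sign, such that in each group the sum of the angles is at least $\pi$ in modulus.

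Take the centers in cyclic order on $\Gamma$, and join consecutive balls by disjoint arcs running close to $\Gamma$. Their endpoints are $x_l$ and $y_l$. Now add the cells of the $l$-th group one at a time. The new arc follows the preceding arc from $S_l$ to $S_{l+1}$ at a small distance, on the side away from $X$, except for a detour along a thin channel to the cell and closely around it. Such a channel exists because the part of $Y$ beyond the outermost arcs, with the unused cells removed, remains connected. By Stokes' theorem, each step changes the argument of the holonomy by the angle of the cell, always in the same direction, up to an arbitrarily small error. The limiting holonomies form the set $\cU_l$.
\end{proof}

\begin{lemma}\label{extend}
Let $\Omega_0\Subset\Omega$ be a smooth domain, let $V\in C^\infty(\Omega;\R)$, and let
\[
\bff[u]=\sum_{j=1}^n\delta_j|\langle u,f_j\rangle|^2,\qquad n\ge1,\quad\delta_j>0,\quad f_j\in C_0^\infty(\Omega_0).
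\]
Suppose that $\ba_V-\bff$ is positive definite on $H_0^1(\Omega_0)$. Let $G\subset\Omega_0$ be a ball and $\varepsilon>0$. Then for every sufficiently large smooth domain $\Omega_1\Subset\Omega$ there is $V'\in C^\infty(\Omega;\R)$, equal to $V$ on $\Omega_0$, such that $\ba_{V'}-\bff$ is positive definite on $H^1_0(\Omega_1)$ and
\[
\ba_{V'}[u]<\varepsilon\int_G|u|^2dx\qquad\text{for some }u\in H_0^1(\Omega_1).
\]
\end{lemma}
\begin{proof}
{\em Step 1: reduction to $\C^m$.} Take a smooth domain $X$ with $\Omega_0\Subset X\Subset\Omega$. Add to $V$ a large multiple of a smooth function that vanishes on $\overline{\Omega_0}$ and is positive elsewhere. By Lemma~\ref{penal} we may then assume that
\[
\bb[v]:=\int_X(|\nabla_Av|^2+V|v|^2)\,dx-\bff[v]
\]
is coercive on $H^1(X)$.

Apply Lemma~\ref{arcs} with $m=2n+1$. Take the balls so small that their closures are disjoint from each other and from $\overline{\Omega_0}$, that $X\setminus\bigcup\overline{S_l}$ is connected, and that $X'\Subset\Omega$ is Lipschitz. After rescaling to the unit ball, the magnetic Neumann Laplacian on $S_l$ is a small perturbation of the ordinary one. So we may also assume that its lowest eigenvalue $\lambda_l$ is simple, with an $L^2$-normalized eigenfunction $e_l$ that has no zeros on $\overline{S_l}$. Put
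\[
\bp[v]:=\sum_l\int_{S_l}(|\nabla_Av|^2-\lambda_l|v|^2)\,dx\ge0 .
\]
Then $\bp[v]=0$ if and only if there is $z\in\C^m$ with $v=z_le_l$ on each $S_l$. For given $z$, let $v_z$ minimize $\bb$ among such $v\in H^1(X')$. The map $z\mapsto v_z$ is linear, and $\bb[v_z]$ is a positive definite Hermitian form in $z$.

{\em Step 2: the choice of a vector.} Choose $U_l\in\cU_l$ that has a positive coefficient in a vanishing convex combination. Then every real multiple of $U_l$ is a nonnegative combination of elements of $\cU_l$. Put
\[
\zeta_l=U_l\,e_l(x_l)\,\overline{e_{l+1}(y_l)}\ne0,
\]
and choose unimodular numbers $\omega_1,\dots,\omega_m$ with $\zeta_l\omega_l\overline{\omega_{l+1}}\in\R$ for $l<m$.

The real space $\omega_1\R\times\dots\times\omega_m\R$ has dimension $2n+1$. So it contains a vector $c\ne0$ with $\langle v_c,f_j\rangle=0$ for all $j\le n$. For this $c$, the Euler--Lagrange equation reads $Lv_c=0$ in $X\setminus\bigcup\overline{S_l}$. The function $v_c$ has a nonzero trace on the boundary of this domain, so by unique continuation it does not vanish identically on $G$. After a small change of $c$ within the same real space, all $c_l$ are nonzero and $\bff[v_c]<\varepsilon\int_G|v_c|^2dx$.

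Consider the Hermitian form
\[
Q(z)=\kappa\sum_{l<m}\Big|\frac{z_l}{c_l}-\frac{z_{l+1}}{c_{l+1}}\Big|^2-\beta\Big|\frac{z_1}{c_1}\Big|^2 .
\]
The sum vanishes exactly on $\C c$. Take $\beta$ slightly smaller than $\bb[v_c]$, and then $\kappa$ large. We obtain
\begin{equation}\label{two}
\begin{gathered}
\bb[v_z]+Q(z)>0\qquad\forall z\ne0,\\
\bb[v_c]+Q(c)+\bff[v_c]<\varepsilon\int_G|v_c|^2dx .
\end{gathered}
\end{equation}
Both conditions persist under small perturbations of $Q$. Since $1/(c_l\overline{c_{l+1}})$ is a real multiple of $\zeta_l$, comparison of the off-diagonal terms shows that
\begin{equation}\label{graph}
Q(z)=\sum_{l<m}\sum_{U\in\cU_l}\kappa_{l,U}\big|z_{l+1}e_{l+1}(y_l)-Uz_le_l(x_l)\big|^2+\sum_{l\le m}b_l|z_l|^2
\end{equation}
for suitable $\kappa_{l,U}\ge0$ and $b_l\in\R$. We omit the terms with $\kappa_{l,U}=0$.

{\em Step 3: tubes.} Let $\gamma=\gamma_{l,U}$ be an arc from Lemma~\ref{arcs}, with length $\ell$, endpoints $x,y$ and holonomy $U'$. Choose coordinates $(s,\eta)\in[0,\ell]\times\R^{d-1}$ near $\gamma=\{\eta=0\}$ that are orthonormal along $\gamma$, and in which the faces $s=0$ and $s=\ell$ lie on $\partial S_l$ and $\partial S_{l+1}$. Let $T=\{|\eta|<h\}$, and let $a_h$ be the volume of the ball of radius $h$ in $\R^{d-1}$. Then
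\begin{equation}\label{tube}
\lim_{h\to0}\ \min_v\ \frac{\ell}{a_h}\int_T|\nabla_Av|^2dx=\big|z_{l+1}e_{l+1}(y)-U'z_le_l(x)\big|^2,
\end{equation}
where $v\in H^1(T)$ equals $z_le_l$ and $z_{l+1}e_{l+1}$ on the two faces.

Indeed, the lower bound follows from the Cauchy--Schwarz inequality on each fiber $\eta=\mathrm{const}$, whose holonomy is $U'+O(h)$. For the upper bound, use a gauge in $T$ in which $A$ vanishes at all points of $\gamma$, so that $A=O(h)$. Interpolate linearly in $s$ between the prescribed values at $x$ and $y$. The remaining discrepancy on the faces is $O(h)$, with gradient $O(1)$. Removing it within distance $h$ of the faces changes the normalized energy by $O(h)$. This proves \eqref{tube}.

The minimum in \eqref{tube} is a Hermitian form in $z$. Choose first the arcs close enough to their limiting data, and then $h$ small. By \eqref{graph} and \eqref{tube}, we get disjoint tubes $T_{l,U}$ and constants $w_{l,U}>0$ such that \eqref{two} holds with $Q$ replaced by
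\[
Q'(z):=\sum_{l,U}\min_v\ w_{l,U}\int_{T_{l,U}}|\nabla_Av|^2dx+\sum_lb_l|z_l|^2 .
\]
Let $X''\Subset\Omega$ be the Lipschitz domain obtained by attaching the tubes to $X'$. On $H^1(X'')$ define
\[
\bb'[v]:=\bb[v]+\sum_{l,U}w_{l,U}\int_{T_{l,U}}|\nabla_Av|^2dx+\sum_lb_l\int_{S_l}|v|^2dx .
\]
If $\bp[v]=0$, then $\bb'[v]\ge\bb[v_z]+Q'(z)$, which is positive for $z\ne0$. If $z=0$ and $\bb'[v]=0$, then $v=0$ on $X'$ and $|v|$ is constant on each tube, so $v=0$. By Lemma~\ref{penal}, $\bb'+t\bp$ is positive definite on $H^1(X'')$ for some $t>0$.

Extend $v_c$ to the tubes by the minimizers, and then to a compactly supported function $v_*\in H^1(\Omega)$. By the second inequality in \eqref{two},
\begin{equation}\label{small}
(\bb'+t\bp+\bff)[v_*]<\varepsilon\int_G|v_*|^2dx .
\end{equation}

{\em Step 4: return to a potential.} Let $\Omega_1$ contain $\overline{X''}\cup\supp v_*$. We can write
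\[
(\bb'+t\bp+\bff)[v]=\int_\Omega(w_0|\nabla_Av|^2+q_0|v|^2)\,dx .
\]
Here $w_0\ge0$ and $q_0$ are bounded, piecewise smooth, zero outside $X''$, and equal to $1$ and $V$ near $\overline{\Omega_0}$. Approximate them from above, boundedly and almost everywhere, by smooth functions $w>0$ and $q$ that equal $1$ and $V$ on $\Omega_0$. For each such pair, the form
\[
\int_\Omega(w|\nabla_Av|^2+q|v|^2)\,dx-\bff[v]
\]
is positive definite on $H_0^1(\Omega_1)$. Indeed, it dominates $(\bb'+t\bp)[v]$, and if $v=0$ on $X''$ it dominates $\int w\big|\nabla|v|\big|^2dx$. By dominated convergence, we can choose the pair so that \eqref{small} remains true with $w,q$ in place of $w_0,q_0$. Finally,
\[
\int_\Omega(w|\nabla_Av|^2+q|v|^2)\,dx=\ba_{V'}[\sqrt w\,v],\qquad V':=\frac qw+\frac{\Delta\sqrt w}{\sqrt w}.
\]
Since $w=1$ on $\Omega_0$, the potential $V'$ and the function $u=\sqrt w\,v_*$ have the required properties.
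\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{counter}}]
Let $G_1,G_2,\dots$ list the balls $G\Subset\Omega$ with rational center and radius, each infinitely often. Choose $f_j\in C_0^\infty(\Omega)$ such that, for each of these balls, the $f_j$ supported in $G$ are dense in $L^2(G)$.

We construct an exhaustion by smooth domains $\Omega_n\Subset\Omega$, smooth potentials $V_n$, and numbers $\delta_n>0$. We require that $\Omega_n$ contain $G_j$ and $\supp f_j$ for $j\le n$, and that
\[
\ba_{V_n}[u]-\sum_{j\le n}\delta_j|\langle u,f_j\rangle|^2
\]
be positive definite on $H_0^1(\Omega_n)$. Start with $V_1=1$ and a small $\delta_1$. Given the data at step $n$, Lemma~\ref{extend} provides an arbitrarily large $\Omega_{n+1}$, a potential $V_{n+1}$ equal to $V_n$ on $\Omega_n$, and $u_n\in H_0^1(\Omega_{n+1})$ with
\[
\int_{G_n}|u_n|^2dx=1,\qquad\ba_{V_{n+1}}[u_n]<1/n .
\]
The positive definite form given by that lemma is coercive by Lemma~\ref{penal}. So a small $\delta_{n+1}>0$ completes the step.

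Let $V=V_n$ on $\Omega_n$. Then $V$ is smooth, and
\begin{equation}\label{weak}
\ba_V[u]\ge\sum_{j=1}^\infty\delta_j|\langle u,f_j\rangle|^2\qquad\forall u\in C_0^\infty(\Omega).
\end{equation}
Thus $\ba_V\ge0$. Every null state is orthogonal to all $f_j$, so $\cN_V=\{0\}$.

It suffices to prove the last assertion for a ball $G$ in our list. Consider the indices $n$ with $G_n=G$. Along them $\ba_V[u_n]\to0$ and $\|u_n\|_{L^2(G)}=1$, and by \eqref{weak}, $u_n\rightharpoonup0$ in $L^2(G)$. Given $k$, we can therefore choose $k$ of these functions whose Gram matrix in $L^2(G)$ is at least half the identity, and whose energies are all less than $\varepsilon/(2k)$. A linear combination $u$ of them with coefficient vector $z\ne0$ satisfies
\[
\ba_V[u]<\frac\varepsilon2|z|^2\le\varepsilon\int_G|u|^2dx .
\]
By approximation with test functions, the Morse index is at least $k$. Since $k$ is arbitrary, it is infinite.
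\end{proof}

\end{document}
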